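\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Liouville theorems for nonvariational elliptic equations\\ and systems with nonlocal terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of $-\Delta u=(I_\alpha*u^p)u^q$ and of the systems
$u_i=I_{\alpha_i}*\prod_j u_j^{n_{ij}}$ in $\R^N$, where $I_\alpha$ is the Riesz potential. The
dimension, the number of equations and the orders are arbitrary, and the exponents are nonnegative
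integers. We prove that either there is a nonconstant radial solution, in a class which allows
additive constants, or there is no positive entire solution at all and a universal Harnack
estimate holds. No variational structure, conformal bound or condition at infinity is required.
For Lane-Emden systems of different orders, and for Choquard equations with $\alpha(q-1)<2p$, the
threshold for existence is therefore exactly the radial one. The proof expands a solution over
trees with random conductances and applies the FKG inequality.
\end{abstract}

\section{Introduction}

The subject of this paper is the Choquard type equation
\begin{equation}\label{cho}
-\Delta u=(I_\alpha*u^p)u^q\quad\mbox{ in }\R^N,
\end{equation}
together with the family of systems to which it belongs,
\begin{equation}\label{sys}
u_i=I_{\alpha_i}*g_i(u)\quad\mbox{ in }\R^N,\qquad g_i(u)=\prod_{j=1}^k u_j^{n_{ij}},\qquad 1\le i\le k.
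\end{equation}
For $\alpha\in(0,N)$, the kernel $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the fundamental solution of
$(-\Delta)^{\alpha/2}$. We refer to the matrix $\mathbf n=(n_{ij})$ and the vector
$\boldsymbol\alpha=(\alpha_i)\in(0,N)^k$ as the {\it data} of \eqref{sys}. Unless stated otherwise,
all exponents are nonnegative integers.

\begin{example}
With $v=I_\alpha*u^p$, equation \eqref{cho} takes the form $u=I_2*(u^qv)$, $v=I_\alpha*u^p$. Its
usual variational structure requires $q=p-1$. In the same way, the three systems of \cite{GKS},
taken with the Laplace operator and with equality, are instances of \eqref{sys} with $k=4$.
\end{example}

\begin{example}
The Lane-Emden system of orders $\alpha$ and $\beta$ is
\begin{equation}\label{le}
u=I_\alpha*v^p,\qquad v=I_\beta*u^q\qquad\mbox{ in }\R^N.
\end{equation}
Its Hamiltonian structure requires $\alpha=\beta$.
\end{example}

Limits of rescaled solutions may acquire additive constants, so we use three notions of solution.

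\begin{definition}\label{def}
Let $u=(u_1,\dots,u_k)$ have positive continuous components.
\begin{itemize}
\item $u$ is a {\rm positive solution} if \eqref{sys} holds at every point.
\item $u$ is a {\rm generalized solution} if there are constants $c_i,d_i\ge0$ such that
$$u_i=c_i\,I_{\alpha_i}*g_i(u)+d_i\quad\mbox{ in }\R^N,$$
with the convention $0\cdot\infty=0$.
\item $u$ is a {\rm local solution} in an open set $\Omega$ if for each $i$ there is $c_i\ge0$ such
that one of the following holds:
\begin{enumerate}
\item[\rm (L1)] $u_i=I_{\alpha_i}*\nu_i+d_i$ in $\Omega$, where $d_i\ge0$ and $\nu_i\ge 0$ is a measure
on $\R^N$ which equals $c_ig_i(u)\,dx$ on $\Omega$;
\item[\rm (L2)] $\alpha_i=2$ and $-\Delta u_i=c_ig_i(u)$ in the sense of distributions in $\Omega$.
\end{enumerate}
\end{itemize}
\end{definition}

By the Riesz decomposition of positive superharmonic functions, the local solutions in $\R^N$ are
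exactly the generalized solutions. Both classes are invariant under translations, dilations and
multiplication of each component by a positive constant. Local solutions are smooth (Lemma
\ref{lreg}). A positive solution is never constant, since $I_\alpha*1=\infty$. By a positive
solution of \eqref{cho} in $\Omega$ we mean a positive continuous distributional solution for which
the convolution, taken over $\Omega$, is finite.

For the inequality associated with \eqref{cho} the admissible exponents are known. Moroz and Van
Schaftingen \cite{MV} found them for the Laplace operator. Ghergu, Karageorgis and Singh
\cite{GKS}, whose work is our starting point, found them for a class of quasilinear operators and
went on to study systems. Their results show that the inequality has a positive solution only if
it has a radial one. For equations the threshold lies elsewhere, as the theorem of Gidas and Spruck
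\cite{GS} shows, and the passage from arbitrary solutions to radial ones is the main difficulty.

Sharp results for \eqref{cho} and \eqref{sys} have come mainly from two sources. The first is the
Kelvin transform, combined with moving planes or spheres (see, e.g., \cite{RZ}). It applies in the
conformal range
\begin{equation}\label{conf}
\sum_j n_{ij}(N-\alpha_j)\le N+\alpha_i\quad\mbox{ for all } i.
\end{equation}
For \eqref{cho} this means $p\le\frac{N+\alpha}{N-2}$ and $q\le\frac{2+\alpha}{N-2}$, a case settled in
\cite{DLQ,Le1}.

The second source is the Pohozaev identity, which needs a variational structure. For \eqref{le}
with $\alpha=\beta=2$, radial solutions below the Sobolev hyperbola were excluded in \cite{Mi}. The
assertion that the same holds for all solutions is the Lane-Emden conjecture. It was proved for
$N=3$ in \cite{PQS}, for $N=4$ in \cite{So}, and recently in all dimensions in \cite{OAI}. The
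argument of \cite{OAI} has been extended to fractional and higher orders in \cite{MW,Le2}, where the
two equations still have the same order.

Without either structure much less is known. Some systems reduce to a single equation because
their components are proportional \cite{QS}, and radial solutions of nonvariational systems are
studied in \cite{BG}. We are not aware of an earlier method which identifies the threshold for all
solutions with the radial threshold in this setting.

We give such a method for the systems \eqref{sys}. Each Riesz kernel is a superposition of
Gaussians, so iterating the equations represents a solution as a sum of Gaussian integrals over
trees whose edges carry random conductances. If all terminal points of a tree are placed at the
origin, the integral is a radial function and the conductances are positively correlated. Moving
the terminal points apart multiplies their law by a decreasing function. The FKG inequality
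\cite{FKG} then shows that an arbitrary solution is flatter than a radial function which does not
depend on it.

Tree expansions for equations with polynomial nonlinearity are classical, see \cite{McK}. Random
conductance measures with a determinant weight arise in the theory of gradient fields \cite{BK}, and
their FKG property is used in \cite{Bu}. Our rescaling step is the doubling argument of \cite{PQS}.
The use of a correlation inequality to prove Liouville theorems appears to be new.

The results are stated in Section 2. Section 3 contains the tools, among them the comparison
inequality for trees, and the proofs occupy Sections 4-6. The letters $c$ and $C$, without
subscripts, stand for positive constants which may change from line to line. For a radial function
we write $f(r)$ for its value at $|x|=r$.

\section{Main Results}

\subsection{Nonexistence and radial solutions}

Our main result holds for all data.

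\begin{theorem}\label{thm1}
Let $N,k\ge1$, let $\boldsymbol\alpha\in(0,N)^k$ and let $n_{ij}$ be nonnegative integers. Then exactly
one of the following holds.
\begin{enumerate}
\item[\rm (a)] System \eqref{sys} has a nonconstant generalized solution whose components are
bounded, radial and nonincreasing.
\item[\rm (b)] There is $C>0$ such that every local solution in every open set $\Omega$ satisfies
\begin{equation}\label{univ}
\frac{|\nabla u_i(x)|}{u_i(x)}\le\frac{C}{\dist(x,\partial\Omega)}\,,\qquad
\frac{c_i\,g_i(u(x))}{u_i(x)}\le\frac{C}{\dist(x,\partial\Omega)^{\alpha_i}}\qquad\mbox{ for } x\in\Omega.
\end{equation}
In particular, taking $\Omega=\R^N$, every generalized solution is constant and \eqref{sys} has no
positive solution.
\end{enumerate}
In case {\rm (b)} the same conclusion holds for all real exponents and orders in a neighbourhood of
$(\mathbf n,\boldsymbol\alpha)$.
\end{theorem}

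Let $\mathcal S(\mathbf n)$ be the set of all $\boldsymbol\alpha\in(0,N)^k$ for which (a) holds. The next
result shows that the two alternatives are separated by a single threshold. Inequalities between
vectors or matrices are understood entry by entry.

\begin{theorem}\label{thm2}
The set $\mathcal S(\mathbf n)$ is closed in $(0,N)^k$. If $\boldsymbol\alpha'\in\mathcal S(\mathbf n')$,
$\boldsymbol\alpha\le\boldsymbol\alpha'$ and $\mathbf n\ge\mathbf n'$, then
$\boldsymbol\alpha\in\mathcal S(\mathbf n)$.
\end{theorem}

\subsection{Systems}

Additive constants can occur in (a) only if a proper subsystem has a supersolution. This leads to
the following condition.
\begin{itemize}
\item[(H)] For every nonempty proper subset $J$ of $\{1,\dots,k\}$ and every $c>0$, the inequalities
$w_i\ge c\,I_{\alpha_i}*\prod_{j\in J}w_j^{n_{ij}}$, $i\in J$, have no positive, bounded, radial,
nonincreasing solution.
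\end{itemize}

\begin{theorem}\label{thm3}
Assume {\rm (H)} and $\det(\mathbf n-{\rm Id})\ne0$. Then the following are equivalent.
\begin{enumerate}
\item[\rm (i)] System \eqref{sys} has a positive solution.
\item[\rm (ii)] System \eqref{sys} has a positive solution which is bounded, radial and nonincreasing.
\item[\rm (iii)] $\boldsymbol\alpha\in\mathcal S(\mathbf n)$.
\end{enumerate}
Condition {\rm (H)} holds if every proper principal submatrix of $\mathbf n$ has spectral radius at most
$1$. For $k=2$ it holds if $n_{ii}\le\frac{N}{N-\alpha_i}$ for $i=1,2$.
\end{theorem}

Theorem \ref{thm3} applies to \eqref{le} whenever $pq>1$, and to cyclic systems of any length whose
exponents have product greater than $1$. It also applies to the first system of \cite{GKS} in the
form
$$
-\Delta u=(I_\alpha*v^p)u,\qquad -\Delta v=(I_\beta*u^r)v\qquad (p,r\ge1).
$$
Combined with Theorem \ref{thm2}, it turns radial nonexistence results into general ones. Here is an
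explicit instance.

\begin{corollary}\label{cor}
Let $pq>1$ and $\alpha,\beta\in(0,N)$. If
$$
\frac1{p+1}+\frac1{q+1}>\frac{N-\min\{\alpha,\beta\}}{N}\,,
$$
then \eqref{le} has no positive solution.
\end{corollary}

For $\alpha=\beta$ this is the Lane-Emden conjecture for integer exponents, with a different proof.
An example with different orders is $u=I_6*v^2$, $v=I_8*u^3$ in $\R^{14}$. It violates \eqref{conf}, and
the corresponding inequalities are solved by multiples of $(1+|x|)^{-22/5}$ and $(1+|x|)^{-26/5}$. By
Corollary \ref{cor} the system has no positive solution.

\subsection{The Choquard equation}

For \eqref{cho} we can go beyond condition (H).

\begin{theorem}\label{thm4}
Let $N\ge3$ and let $p\ge1$, $q\ge0$ be integers with $p+q\ge2$. There is a number
$\alpha^*=\alpha^*(N,p,q)\in[0,N]$, nondecreasing in $p$ and $q$, such that the following holds for
$\alpha\in(0,N)$.
\begin{enumerate}
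\item[\rm (i)] If $\alpha>\alpha^*$, then \eqref{cho} has no positive solution in $\R^N$, and every
positive solution in an open set $\Omega$ satisfies
$$u(x)\le C(N,p,q,\alpha)\,\dist(x,\partial\Omega)^{-\frac{2+\alpha}{p+q-1}}.$$
\item[\rm (ii)] If $\alpha\le\alpha^*$ and $\alpha(q-1)<2p$, then \eqref{cho} has a bounded positive radial
solution in $\R^N$.
\end{enumerate}
In particular, if $\alpha(q-1)<2p$, then \eqref{cho} has a positive solution in $\R^N$ if and only if it
has a radial one.
\end{theorem}

For example, let $q=1$, $p\ge3$ and $N\ge6$. No $\alpha\in(0,N)$ lies in the conformal range, yet
Theorem \ref{thm4} shows that $-\Delta u=(I_\alpha*u^p)u$ has a positive solution exactly when
$\alpha\le\alpha^*$, the radial threshold. Here $N-4\le\alpha^*\le N-2$. The lower bound follows by
monotonicity from the solution $c(1+|x|^2)^{(2-N)/2}$ for $p=2$, $\alpha=N-4$. The upper bound follows
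from \cite{MV,GKS}, where the inequality is shown to have no positive solution for $q=1$ and
$\alpha>N-2$.

\begin{remark}
The results have three limitations. First, the tree expansion needs integer exponents and linear
operators. Arbitrary real exponents and the quasilinear operators of \cite{GKS} remain open. Second,
we have no formula for the threshold in general. Third, Theorem \ref{thm4} does not decide
existence for \eqref{cho} when $\alpha\le\alpha^*$ and $\alpha(q-1)\ge2p$.
\end{remark}

\section{Preliminary Results}

In the first lemma the exponents may be real, and the constants are uniform when the data range
over a compact subset of $\R^{k\times k}\times(0,N)^k$.

\begin{lemma}\label{lreg}
Let $u$ be a local solution in $B_2$ with $M^{-1}\le u_i\le M$ for all $i$. Then $u$ is smooth, and
$c_i+\|u_i\|_{C^l(B_1)}\le C(l,M)$ for all $i$ and $l$.
\end{lemma}

\begin{proof}
In case (L1) we have $u_i(0)\ge c_i\int_{B_1}I_{\alpha_i}\,g_i(u)$. In case (L2) the same holds with the
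Green function of $B_1$ in place of $I_2$. Hence $c_i\le C$.

Let $r<2$ and let $\zeta\in C_c^\infty(B_2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_r$. Write
$$u_i=c_iI_{\alpha_i}*(\zeta g_i(u))+h_i,$$
so that $|h_i|\le C$ in $B_2$. In $B_r$ the function $h_i$ is either harmonic, or a nonnegative constant
plus the potential of a nonnegative measure carried by $\R^N\setminus B_r$. In both cases all its
derivatives are bounded on smaller balls. Convolution with $I_{\alpha_i}$ raises the local H\"older
regularity of a compactly supported function by a fixed positive amount, and $g_i$ is smooth on
$[M^{-1},M]^k$. The claim follows by iteration on a decreasing sequence of balls.
\end{proof}

\begin{lemma}\label{llim}
Suppose $v_l=I_{a_l}*\nu_l+d_l$ in $B_l$ for $l=1,2,\dots$, where $d_l\ge0$, $\nu_l\ge0$, and
$\nu_l=f_l\,dx$ on $B_l$. Assume that $a_l\to a\in(0,N)$ and that the continuous functions $v_l$, $f_l$
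converge locally uniformly to $v$, $f$. Then $v=I_a*f+d$ for a constant $d\ge0$.
\end{lemma}

\begin{proof}
For $R<l$, the function $h=v_l-I_{a_l}*(f_l1_{B_R})$ is $d_l$ plus the potential of a nonnegative
measure carried by $\{|y|\ge R\}$. Therefore
$$
0\le(1+|x|/R)^{-N}h(0)\le h(x)\le(1-|x|/R)^{-N}h(0)\quad\mbox{ for }|x|<R.
$$
Let $l\to\infty$ and then $R\to\infty$.
\end{proof}

If $G\ge0$ is radial and nonincreasing, integration over $B_{r/2}$ gives
\begin{equation}\label{low}
(I_\alpha*G)(r)\ge c\,r^\alpha G(r/2).
\end{equation}

We denote by $\mathcal G$ the set of Gaussian mixtures
$$R(x)=\int_{[0,\infty)}e^{-s|x|^2}\rho(ds),$$
where $\rho$ is a probability measure, called the {\it law} of $R$. Such a function is continuous,
positive, radial and nonincreasing, with $R(0)=1$. The set $\mathcal G$ is closed under dilations and
products. The law of a product is that of the corresponding sum of independent random variables.

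We need two formulae for the Riesz kernel:
\begin{equation}\label{riesz}
I_\alpha(x)=C\int_0^\infty e^{-\sigma|x|^2}\sigma^{\frac{N-\alpha}2-1}\,d\sigma,
\end{equation}
\begin{equation}\label{beta}
\big(I_\alpha*e^{-S|\cdot|^2}\big)(x)=C\,S^{-\alpha/2}\int_0^1e^{-bS|x|^2}\,
b^{\frac{N-\alpha}2-1}(1-b)^{\frac\alpha2-1}\,db\qquad(S>0).
\end{equation}
The second follows from $I_\alpha*f=C\int_0^\infty T^{\alpha/2-1}e^{T\Delta}f\,dT$ by the substitution
$b=(1+4TS)^{-1}$.

We fix once and for all the function $K\in\mathcal G$ with law
$$\kappa(ds)=C\,s^{-\frac N2-2}e^{-\frac1{4s}}\,ds.$$
It is a positive multiple of the Bessel kernel of $(1-\Delta)^{-(N+1)}$, and $K(x)\le Ce^{-|x|/2}$. The
measure $\kappa$ has a finite mean and finite moments of all negative orders.

\begin{proposition}\label{pfkg}{\rm (See \cite{FKG,Pr,KR})}
Let $X$ be a product of finitely many real intervals, equipped with a product of $\sigma$-finite
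measures. Let $w$ be a probability density on $X$ such that
$w(a\vee b)\,w(a\wedge b)\ge w(a)\,w(b)$ for all $a,b\in X$. If $f_1,f_2$ are bounded, measurable and
nonincreasing in each variable, then $\E[f_1f_2]\ge\E[f_1]\,\E[f_2]$.
\end{proposition}

For positive smooth $w$, the hypothesis holds when all mixed second derivatives of $\log w$ are
nonnegative. By monotone convergence the conclusion extends to nonnegative unbounded $f_1,f_2$.

We come to the key inequality. A {\it network} is a finite tree whose vertices are a root $o$, a
nonempty set $\mathcal V$ of inner vertices and a set $\mathcal L$ of terminal vertices, together with a
$\sigma$-finite measure $\pi_e$ on $(0,\infty)$ for each edge $e$. Put $\pi=\bigotimes_e\pi_e$. For
conductances $\sigma=(\sigma_e)$ and points $x\in\R^N$, $z\in(\R^N)^{\mathcal V}$,
$y\in(\R^N)^{\mathcal L}$, let
$$
H_\sigma(x,z,y)=\sum_{e=\{v,v'\}}\sigma_e|z_v-z_{v'}|^2,\qquad\mbox{where } z_o=x \mbox{ and } z_v=y_v
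\mbox{ for } v\in\mathcal L.
$$

\begin{proposition}\label{ptree}
Let $\phi(\sigma)>0$ be continuous and nonincreasing in each variable, and let $R_v\in\mathcal G$ for
$v\in\mathcal V$. Define
\begin{align}
F(x,y)&=\iint e^{-H_\sigma(x,z,y)}\,\phi(\sigma)\,dz\,\pi(d\sigma),\label{F}\\
Z(x)&=\iint e^{-H_\sigma(x,z,0)}\prod_{v\in\mathcal V}R_v(z_v)\,dz\,\pi(d\sigma).\label{Z}
\end{align}
If $0<Z(0)<\infty$, then for all $x,h\in\R^N$ and all $y$,
\begin{equation}\label{key}
F(x+h,y)+F(x-h,y)\ge2\,F(x,y)\,\frac{Z(h)}{Z(0)}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ be the product of the laws of the $R_v$, a probability measure on the set of
$s=(s_v)\in[0,\infty)^{\mathcal V}$. Let $b_e\in\R^{\mathcal V}$ be the signed incidence vector of the edge
$e$, restricted to $\mathcal V$, and let $b_v$ be the coordinate vector of $v$. The matrix
$$
L(\sigma,s)=\sum_e\sigma_e\,b_eb_e^T+\sum_{v\in\mathcal V}s_v\,b_vb_v^T
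$$
is positive definite, because every inner vertex is connected to the root. Put $D=\det L$. If
$\tau,\tau'$ are two of the variables $\sigma_e,s_v$ and $b,b'$ are the corresponding vectors, then
\begin{equation}\label{sub}
\partial_\tau\log D=b^TL^{-1}b,\qquad
\partial_{\tau'}\partial_\tau\log D=-(b^TL^{-1}b')^2\le0.
\end{equation}

Define the energy $\mathcal E$ and the effective conductance $\mathcal C$ by
$$
\mathcal E_\sigma(x,y)=\min_zH_\sigma(x,z,y),\qquad
\mathcal C(\sigma,s)|x|^2=\min_z\Big(H_\sigma(x,z,0)+\sum_vs_v|z_v|^2\Big).
$$
As minima of nondecreasing functions, both are nondecreasing in the conductances. Since
$\mathcal E_\sigma$ is a quadratic form in $(x,y)$, the parallelogram law gives
$$
\mathcal E_\sigma(x+h,y)+\mathcal E_\sigma(x-h,y)=2\mathcal E_\sigma(x,y)+2\,\mathcal C(\sigma,0)|h|^2 .
$$
By the inequality of arithmetic and geometric means and $\mathcal C(\sigma,0)\le\mathcal C(\sigma,s)$,
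\begin{equation}\label{amgm}
e^{-\mathcal E_\sigma(x+h,y)}+e^{-\mathcal E_\sigma(x-h,y)}\ge
2\,e^{-\mathcal E_\sigma(x,y)}\,e^{-\mathcal C(\sigma,s)|h|^2}.
\end{equation}

Computing the Gaussian integrals in $z$ we find, with the same constant $C$ in both formulae,
\begin{align*}
F(x,y)&=C\int D(\sigma,0)^{-N/2}e^{-\mathcal E_\sigma(x,y)}\phi(\sigma)\,\pi(d\sigma),\\
Z(h)&=C\iint D(\sigma,s)^{-N/2}e^{-\mathcal C(\sigma,s)|h|^2}\,\pi(d\sigma)\rho(ds).
\end{align*}
Let $\E$ be the expectation for the probability density $w=CD^{-N/2}/Z(0)$ with respect to
$\pi\otimes\rho$. By \eqref{sub}, Proposition \ref{pfkg} applies to $w$. Also by \eqref{sub}, the function
$$
\chi(\sigma)=\int\Big(\frac{D(\sigma,0)}{D(\sigma,s)}\Big)^{N/2}\rho(ds)\in(0,1]
$$
is nondecreasing in each $\sigma_e$. Hence
$\Psi_x(\sigma)=\phi(\sigma)e^{-\mathcal E_\sigma(x,y)}/\chi(\sigma)$ is nonincreasing, and
$$
F(x,y)=Z(0)\,\E[\Psi_x],\qquad Z(h)=Z(0)\,\E\big[e^{-\mathcal C|h|^2}\big].
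$$
Now \eqref{amgm} and Proposition \ref{pfkg} yield
$$
\E[\Psi_{x+h}]+\E[\Psi_{x-h}]\ge2\,\E\big[\Psi_x\,e^{-\mathcal C|h|^2}\big]
\ge2\,\E[\Psi_x]\;\E\big[e^{-\mathcal C|h|^2}\big],
$$
which is \eqref{key}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We say that $W=(W_1,\dots,W_k)\in\mathcal G^k$ is a {\it spreading profile} for the data
$(\mathbf n,\boldsymbol\alpha)$ if there are $\eta>0$, $\vartheta\in(0,1)$ and $a_i>0$ such that
\begin{equation}\label{wave}
W_i(\vartheta x)=a_i\Big(I_{\alpha_i}*\big[K(\eta\,\cdot)\,g_i(W)\big]\Big)(x)
\quad\mbox{ for all }x\in\R^N \mbox{ and all } i.
\end{equation}
Thus one step of the iteration, damped by the factor $K(\eta\,\cdot)$, returns a wider copy of $W$.
We show that a spreading profile implies (b), and that in its absence (a) holds.

\begin{lemma}\label{lA}
Assume that there is a spreading profile for $(\mathbf n,\boldsymbol\alpha)$. Let
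$\mathbf n'\le\mathbf n$ have nonnegative integer entries, and let $\boldsymbol\alpha'\in(0,N)^k$ satisfy
$\boldsymbol\alpha'\ge\boldsymbol\alpha$. If $u$ is a generalized solution for
$(\mathbf n',\boldsymbol\alpha')$ and all $\nabla\log u_i$ are bounded, then $u$ is constant.
\end{lemma}

\begin{proof}
Write $f_j=\prod_{j'}u_{j'}^{n'_{jj'}}$, so that
\begin{equation}\label{gen}
u_j=d_j+c_j\,I_{\alpha_j'}*f_j.
\end{equation}

{\bf Step 1:} {\it The terminal functions.} For each $x$ apply Lemma \ref{lreg} to the functions
$u_j(x+\cdot)/u_j(x)$. This gives $|D^lu_j|\le C(l)u_j$ in $\R^N$, and hence $|D^lf_j|\le C(l)f_j$.
Replacing $u$ by $u(\e\,\cdot)$, we may assume that $|D^lf_j|\le C\e f_j$ for $1\le l\le2N+2$, with $\e$ as
small as we wish. Then $(1-\Delta)^{N+1}f_j>0$, and $f_j$ and these derivatives are $O(e^{|x|/4})$. For a
cut-off function $\zeta$, the convolution of $K$ with $(1-\Delta)^{N+1}(\zeta f_j)$ is a fixed positive
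multiple of $\zeta f_j$. Removing the cut-off, we obtain
\begin{equation}\label{leaf}
f_j=K*\mu_j\quad\mbox{ with }\mu_j\ge0.
\end{equation}

{\bf Step 2:} {\it Expansion of $u$.} Fix $i$ and an integer $l\ge1$, and build a network $\mathcal T$
as follows.
\begin{itemize}
\item The root has a single child, of type $i$ and level $l$.
\item A vertex of type $j$ and level $m\ge2$ has, for each $j'$, exactly $n_{jj'}$ children of type $j'$
and level $m-1$.
\item The vertices of levels $1,\dots,l$ are the inner vertices. Each vertex of level $1$ is joined
to a terminal vertex of its own.
\end{itemize}
The edge from an inner vertex of type $j$ to its parent carries the measure
$\sigma^{(N-\alpha_j)/2-1}d\sigma$. The terminal edges carry $\kappa$. Call a subtree {\it admissible} if
it contains the root, the child of the root, and the terminal neighbour of each of its vertices
of level $1$.

Start from \eqref{gen} for $u_i$. Replace each factor of $f_i$ by means of \eqref{gen}, multiply out,
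and repeat until level $1$ is reached, where we use \eqref{leaf} instead. Choosing the term $d_j$ in a
factor deletes the corresponding branch, and $\mathbf n'\le\mathbf n$, so each product is indexed by an
admissible subtree. Finally, write the kernels as superpositions of Gaussians, using \eqref{riesz}
and the definition of $K$.

All integrands are nonnegative. By Tonelli's theorem, $u_i(x)$ is therefore $d_i$ plus a finite sum,
with positive coefficients, of terms
\begin{equation}\label{term}
\int F_{\mathcal T'}(x,y)\prod_{v\in\mathcal L(\mathcal T')}\mu_{j(v)}(y_v)\,dy.
\end{equation}
Here $\mathcal T'$ is admissible, $j(v)$ is the type of the neighbour of $v$, and $F_{\mathcal T'}$ is
given by \eqref{F}. The function $\phi$ is the product of the factors
$\sigma_e^{-(\alpha_j'-\alpha_j)/2}$ over the edges joining an inner vertex, of type $j$, to its parent.
It is nonincreasing because $\boldsymbol\alpha'\ge\boldsymbol\alpha$.

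{\bf Step 3:} {\it Expansion of the profile.} Put $W^{(m)}_j(x)=W_j(\eta^{-1}\vartheta^mx)$. Rescaling
\eqref{wave}, we find that, up to positive constant factors,
\begin{equation}\label{wave2}
W_j^{(m)}=I_{\alpha_j}*\Big[K(\vartheta^{m-1}\,\cdot)\,g_j\big(W^{(m-1)}\big)\Big]\quad\mbox{ for }m\ge1.
\end{equation}
Given an admissible $\mathcal T'$, expand $W_i^{(l)}$ by \eqref{wave2} along the branches of
$\mathcal T'$ only. At a vertex $v$ of level $1$ the factor $K$ is the terminal edge, with its terminal
point at the origin, and we let $R_v=g_j(W^{(0)})$, where $j$ is the type of $v$. At a vertex $v$ of
level $m\ge2$ we let $R_v$ be the product of $K(\vartheta^{m-1}\,\cdot)$ and of the factors
$W_{j'}^{(m-1)}$ which correspond to the children of $v$ outside $\mathcal T'$.

In all cases $R_v\in\mathcal G$. Hence $W_i^{(l)}$ is a positive multiple of the function \eqref{Z} for
the network $\mathcal T'$. Since $W_i^{(l)}(0)=1$, we have $Z(h)/Z(0)=W_i^{(l)}(h)$, whatever
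$\mathcal T'$ is.

{\bf Step 4:} {\it Conclusion.} Apply Proposition \ref{ptree} to each term \eqref{term} and add. As
$W_i^{(l)}\le1$, the constant $d_i$ satisfies the same inequality. We obtain
$$
u_i(x+h)+u_i(x-h)\ge2\,u_i(x)\,W_i(\eta^{-1}\vartheta^lh)\quad\mbox{ for all }x,h\in\R^N.
$$
Letting $l\to\infty$, we see that $u_i$ is convex.

The average of $I_{\alpha_i'}(\cdot-y)$ over a ball centred at the origin is at most
$CI_{\alpha_i'}(y)$, whatever the radius. By \eqref{gen}, the averages of $u_i$ over such balls are at
most $Cu_i(0)$. By convexity, $u_i(x)$ does not exceed the average of $u_i$ over
$B_{|x|}(x)\subset B_{2|x|}$. Thus $u_i$ is convex and bounded on $\R^N$, so it is constant.
\end{proof}

\begin{lemma}\label{lB}
Assume that every generalized solution for $(\mathbf n,\boldsymbol\alpha)$ with bounded $\nabla\log u_i$
is constant. Then \eqref{univ} holds, with the same constant, for all real data in a neighbourhood
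of $(\mathbf n,\boldsymbol\alpha)$.
\end{lemma}

\begin{proof}
Write $\Lambda[u]=\max_i|\nabla u_i|/u_i$. Suppose that the first estimate fails for every constant
and every neighbourhood. Then there are data converging to $(\mathbf n,\boldsymbol\alpha)$, local
solutions $u^l$ for these data, and closed balls $\overline B_{R_l}(x_l)$ in their domains, such that
$R_l\Lambda[u^l](x_l)\ge2l$.

Let $y_l$ maximize $(R_l-|x-x_l|)\Lambda[u^l](x)$ over this ball, and put
$\lambda_l=\Lambda[u^l](y_l)$. The functions
$$v_i^l(x)=\frac{u_i^l(y_l+x/\lambda_l)}{u_i^l(y_l)}$$
form a local solution in $B_l$, with $v_i^l(0)=1$, $\Lambda[v^l](0)=1$ and $\Lambda[v^l]\le2$ in $B_l$.
Pass to a subsequence along which each component is always of type (L1) or always of type (L2).
By Lemma \ref{lreg} we may assume that $v^l\to v$ in $C^1_{loc}(\R^N)$ and that the coefficients $c_i$
converge. By Lemma \ref{llim} in case (L1), and by the Riesz decomposition in case (L2), $v$ is a
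generalized solution for $(\mathbf n,\boldsymbol\alpha)$. But $\Lambda[v]\le2$ and $\Lambda[v](0)=1$,
contrary to the assumption.

For the second estimate, let $B_{4r}(x)\subset\Omega$. By the first estimate, the functions
$u_j(x+r\,\cdot)/u_j(x)$ are bounded above and below on $B_2$ by universal positive constants. They
form a local solution with coefficients $c_ir^{\alpha_i}g_i(u(x))/u_i(x)$, and these are bounded by
Lemma \ref{lreg}.
\end{proof}

\begin{lemma}\label{lC}
If there is no spreading profile for $(\mathbf n,\boldsymbol\alpha)$, then {\rm (a)} holds.
\end{lemma}

\begin{proof}
{\bf Step 1:} {\it A fixed point.} Fix $\eta\in(0,1/2)$. Let $\mathcal X$ be the set of $k$-tuples
$\rho=(\rho_i)$ of probability measures on $[0,\infty)$ with $\sum_i\int s\,\rho_i(ds)\le1$. It is convex,
and compact for weak convergence.

For $\rho\in\mathcal X$ let $W_i\in\mathcal G$ have law $\rho_i$, and put
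$$G_i=K(\eta\,\cdot)\,g_i(W)\in\mathcal G.$$
Let $S_i$ be a random variable with the law of $G_i$. It is the sum of independent variables, namely
$\eta^2$ times one with law $\kappa$ and, for each $j$, $n_{ij}$ variables with law $\rho_j$. Its law
depends continuously on $\rho$, and
\begin{equation}\label{mom}
\E[S_i]\le C,\qquad \E[S_i^{-m}]\le C(\eta,m)\quad\mbox{ for all }m>0,
\end{equation}
where the first constant does not depend on $\eta$.

By \eqref{beta}, the function $(I_{\alpha_i}*G_i)/(I_{\alpha_i}*G_i)(0)$ belongs to $\mathcal G$, and its law
$\hat\rho_i$ is given by
\begin{equation}\label{hat}
\int\psi\,d\hat\rho_i=\frac{\E\big[S_i^{-\alpha_i/2}\,\psi(b_iS_i)\big]}{\E\big[S_i^{-\alpha_i/2}\big]}\,.
\end{equation}
Here $b_i\in(0,1)$ is independent of $S_i$ and has the Beta distribution with parameters
$\frac{N-\alpha_i}2$ and $\frac{\alpha_i}2$. By \eqref{mom}, the variables $S_i^{-\alpha_i/2}$ and
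$S_i^{1-\alpha_i/2}$ are uniformly integrable as $\rho$ ranges over $\mathcal X$. Hence $\hat\rho_i$ and
$$M=\sum_i\int s\,\hat\rho_i(ds)\in(0,\infty)$$
depend continuously on $\rho$.

Define $\vartheta\in(0,1-\eta]$ and $t\in[0,1)$ by
$$\vartheta^2=\min\{M,(1-\eta)^2\}=(1-t)M.$$
Let $\rho_i'$ be $t\delta_0$ plus $(1-t)$ times the image of $\hat\rho_i$ under $s\mapsto s/\vartheta^2$.
Then $\sum_i\int s\,\rho_i'(ds)=1$, so $\rho\mapsto\rho'$ is a continuous map of $\mathcal X$ into itself.
By the Schauder-Tychonoff theorem it has a fixed point $\rho^\eta$.

If $t=0$ at the fixed point, we have found a spreading profile. Therefore $t=t^\eta>0$ and
$\vartheta=1-\eta$. With the obvious notation,
\begin{equation}\label{app}
W_i^\eta\big((1-\eta)x\big)=t^\eta+c_i^\eta\,(I_{\alpha_i}*G_i^\eta)(x),\qquad
c_i^\eta=\frac{1-t^\eta}{(I_{\alpha_i}*G_i^\eta)(0)}\,,
\end{equation}
and $\sum_i\int s\,\rho_i^\eta(ds)=1$.

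{\bf Step 2:} {\it The limit $\eta\to0$.} Let $\gamma=\min\{1,\alpha_1/2,\dots,\alpha_k/2\}$. A
nondecreasing and a nonincreasing function of $S_i$ are negatively correlated. Using this twice,
we find
$$
\E\big[S_i^{1+\gamma-\alpha_i/2}\big]\le\E[S_i]\,\E\big[S_i^{\gamma-\alpha_i/2}\big]
\le\E[S_i]\,\E[S_i^\gamma]\,\E\big[S_i^{-\alpha_i/2}\big].
$$
By \eqref{mom}, \eqref{hat} and $\vartheta\ge1/2$, it follows that $\int s^{1+\gamma}\rho_i^\eta(ds)\le C$,
uniformly in $\eta$. Also, Jensen's inequality gives $G_i^\eta(x)\ge e^{-C|x|^2}$, so $c_i^\eta\le C$.

Along a sequence $\eta\to0$ we may thus assume that $\rho_i^\eta\to\rho_i$ weakly and $c_i^\eta\to c_i$.
The moment bound ensures that $\sum_i\int s\,\rho_i(ds)=1$. Let $W_i\in\mathcal G$ have law $\rho_i$. Then
$W$ is not constant, and $W_i^\eta\to W_i$, $G_i^\eta\to g_i(W)$ locally uniformly. By \eqref{app} and
Lemma \ref{llim},
\begin{equation}\label{lim}
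W_i=c_i\,I_{\alpha_i}*g_i(W)+d_i\quad\mbox{ with }d_i\ge0.
\end{equation}
This proves (a).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.} The alternatives exclude each other, because (b) forces
generalized solutions to be constant. If there is a spreading profile, Lemmas \ref{lA} and \ref{lB}
give (b), also for nearby real data. If there is none, Lemma \ref{lC} gives (a). \qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm2}.} The complement of $\mathcal S(\mathbf n)$ is open by the last
assertion of Theorem \ref{thm1}. Suppose $\boldsymbol\alpha\notin\mathcal S(\mathbf n)$. By Lemma \ref{lC}
there is a spreading profile for $(\mathbf n,\boldsymbol\alpha)$. If $\mathbf n'\le\mathbf n$ and
$\boldsymbol\alpha'\ge\boldsymbol\alpha$, Lemmas \ref{lA} and \ref{lB} give (b) for
$(\mathbf n',\boldsymbol\alpha')$. Hence $\boldsymbol\alpha'\notin\mathcal S(\mathbf n')$. \qed

\section{Proofs of Theorem \ref{thm3} and Corollary \ref{cor}}

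\noindent{\bf Proof of Theorem \ref{thm3}.} Clearly (ii) implies (i), and (i) implies (iii) by Theorem
\ref{thm1}. Assume (iii), let $W$ be a nonconstant, bounded, radial, nonincreasing solution of
\eqref{lim}, and put $J=\{i:d_i=0\}$. Note that $c_i>0$ for $i\in J$.

If $J$ is empty, each $g_i(W)$ is bounded below by a positive constant and has infinite potential.
Then all $c_i$ vanish and $W$ is constant, a contradiction. If $J$ is a nonempty proper subset, the
bounds $W_j\ge d_j>0$ for $j\notin J$ show that $(W_i)_{i\in J}$ violates (H). Hence all $d_i$ vanish.
Since $\mathbf n-{\rm Id}$ is invertible, there are $\Lambda_i>0$ with
$\Lambda_ic_i=\prod_j\Lambda_j^{n_{ij}}$. Then $u_i=\Lambda_iW_i$ solves \eqref{sys}, which gives (ii).

It remains to check the two sufficient conditions for (H). Let $(w_i)_{i\in J}$ be a solution of the
kind excluded in (H). By \eqref{low},
\begin{equation}\label{lw}
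w_i(r)\ge c\,r^{\alpha_i}\prod_{j\in J}w_j(r)^{n_{ij}}\quad\mbox{ for } i\in J.
\end{equation}
The matrix $(n_{ij})_{i,j\in J}$ has a nonzero, nonnegative left eigenvector $\xi$ for its spectral
radius $\varrho$. Taking logarithms in \eqref{lw} and summing against $\xi$, we find
$$
(1-\varrho)\sum_{i\in J}\xi_i\log w_i(r)\ge\Big(\sum_{i\in J}\xi_i\alpha_i\Big)\log r-C.
$$
If $\varrho\le1$, the left side is bounded above, which is impossible as $r\to\infty$.

For $k=2$ the only remaining case is $J=\{i\}$ with $1<n_{ii}\le\frac N{N-\alpha_i}$. For $r\ge1$,
estimate \eqref{lw} gives $w_i(r)\le Cr^{\alpha_i-N}$, while the integral inequality gives
$$w_i(r)\ge c\,r^{\alpha_i-N}\int_{B_r}w_i^{n_{ii}}.$$
Thus $w_i^{n_{ii}}$ is integrable. The same lower bound shows that $w_i^{n_{ii}}\ge c\,r^{-N}$ for
$r\ge1$, a contradiction. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{cor}.} Put $a=\min\{\alpha,\beta\}$. The hypothesis reads
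$a>a_0:=\frac{N(pq-1)}{(p+1)(q+1)}$. If \eqref{le} has a positive solution, Theorems \ref{thm2} and
\ref{thm3} provide a bounded, radial, nonincreasing solution of
$$U=I_a*V^p,\qquad V=I_a*U^q.$$
We exclude it by the usual Pohozaev argument. By \eqref{low} we have $U\ge cr^aV^p$ and
$V\ge cr^aU^q$, and so $U^{q+1}+V^{p+1}\le Cr^{-Na/a_0}$. Hence
$$E=\int U^{q+1}=\iint U^q(x)\,I_a(x-y)\,V^p(y)\,dx\,dy=\int V^{p+1}$$
is finite. Replacing $U,V$ by $U(\lambda\,\cdot),V(\lambda\,\cdot)$ multiplies the double integral by
$\lambda^{-N-a}$. The integrand is nonincreasing in $\lambda$, so we may write its increment as the
integral of its derivative and apply Tonelli's theorem. This gives
$$
(N+a)E=-\int U\,x\cdot\nabla(U^q)-\int V\,x\cdot\nabla(V^p)=N\Big(\frac q{q+1}+\frac p{p+1}\Big)E.
$$
Thus $a=a_0$, a contradiction. \qed

\section{Proof of Theorem \ref{thm4}}

Consider \eqref{sys} with $k=2$, $g_1(u,v)=u^qv$, $g_2(u,v)=u^p$ and $\boldsymbol\alpha=(2,\alpha)$. Let
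$\alpha^*$ be the supremum of all $\alpha\in(0,N)$ with $(2,\alpha)\in\mathcal S(\mathbf n)$, and let
$\alpha^*=0$ if there is no such $\alpha$. By Theorem \ref{thm2}, alternative (a) holds exactly when
$\alpha\le\alpha^*$, and $\alpha^*$ is nondecreasing in $p$ and $q$.

(i) Let $\alpha>\alpha^*$ and let $u$ be a positive solution of \eqref{cho} in $\Omega$. With
$v=I_\alpha*(u^p1_\Omega)$, the pair $(u,v)$ is a local solution with $c_1=c_2=1$. By \eqref{univ},
$$u^{q-1}v\le C\,\dist(x,\partial\Omega)^{-2},\qquad u^p/v\le C\,\dist(x,\partial\Omega)^{-\alpha}.$$
Multiplying these estimates proves the bound, and the case $\Omega=\R^N$ gives nonexistence.

(ii) Let $\alpha\le\alpha^*$. Then (b) fails, so by Lemmas \ref{lA} and \ref{lB} there is no spreading
profile. We may therefore use the functions $W^\eta=(U^\eta,V^\eta)$ in \eqref{app} and their
nonconstant limit $(U,V)$ in \eqref{lim}.

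If $\inf U>0$, then $I_\alpha*U^p=\infty$, so $c_2=0$ and $V$ is constant. Then $I_2*(U^qV)=\infty$, so
$c_1=0$ and $U$ is constant as well, which is false. Hence $\inf U=0$. It follows that $d_1=0$ and
$c_1>0$. Since $U^\eta\ge t^\eta$, it also follows that $t^\eta\to0$.

Evaluate \eqref{app} at $|x|=r/(1-\eta)$ and use \eqref{low}. As $2(1-\eta)\ge1$, we obtain
$$
U^\eta(r)\ge c\,c_1^\eta\,r^2K(\eta r)\,U^\eta(r)^qV^\eta(r),\qquad
V^\eta(r)\ge c\,c_2^\eta\,r^\alpha K(\eta r)\,U^\eta(r)^p.
$$
Put $\omega=\frac{2+\alpha}{p+q-1}$ and $R=(c_2^\eta)^{-1/(2+\alpha)}$. Since $c_1^\eta\to c_1>0$, the two
estimates give
$$U^\eta(r)\le C(R/r)^\omega\quad\mbox{ for } r\le1/\eta.$$
For $r>1/\eta$ we use $U^\eta(r)\le U^\eta(1/\eta)$ and $K(\eta r)\le C(\eta r)^{-p\omega}$. Altogether,
\begin{equation}\label{dom}
G_2^\eta(r)=K(\eta r)\,U^\eta(r)^p\le C\min\{1,(R/r)^{p\omega}\}\quad\mbox{ for all }r>0.
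\end{equation}

The assumption $\alpha(q-1)<2p$ means precisely that $p\omega>\alpha$. Therefore
$$1-t^\eta=c_2^\eta\,(I_\alpha*G_2^\eta)(0)\le C\,c_2^\eta R^\alpha=CR^{-2}.$$
Thus $R$ stays bounded as $\eta\to0$, and so $c_2>0$. By \eqref{dom} and dominated convergence,
\eqref{app} gives $V=c_2\,I_\alpha*U^p$. Consequently
$$-\Delta U=c_1c_2\,(I_\alpha*U^p)\,U^q\quad\mbox{ in }\R^N,$$
and $u=(c_1c_2)^{1/(p+q-1)}U$ is a bounded positive radial solution of \eqref{cho}. \qed

\begin{thebibliography}{99}

\bibitem{BG} M.-F. Bidaut-V\'eron and H. Giacomini, A new dynamical approach of Emden-Fowler equations
and systems, {\it Adv. Differential Equations} {\bf 15} (2010), 1033--1082.

\bibitem{BK} M. Biskup and R. Koteck\'y, Phase coexistence of gradient Gibbs states, {\it Probab. Theory
Related Fields} {\bf 139} (2007), 1--39.

\bibitem{Bu} S. Buchholz, Phase transitions for a class of gradient fields, {\it Probab. Theory Related
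Fields} {\bf 179} (2021), 969--1022.

\bibitem{DLQ} W. Dai, Z. Liu and G. Qin, Classification of nonnegative solutions to static
Schr\"odinger-Hartree-Maxwell type equations, {\it SIAM J. Math. Anal.} {\bf 53} (2021), 1379--1410.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially
ordered sets, {\it Comm. Math. Phys.} {\bf 22} (1971), 89--103.

\bibitem{GKS} M. Ghergu, P. Karageorgis and G. Singh, Positive solutions for quasilinear elliptic
inequalities and systems with nonlocal terms, {\it J. Differential Equations} {\bf 268} (2020),
6033--6066.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear
elliptic equations, {\it Comm. Pure Appl. Math.} {\bf 34} (1981), 525--598.

\bibitem{KR} S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation
inequalities. I. Multivariate totally positive distributions, {\it J. Multivariate Anal.} {\bf 10}
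(1980), 467--498.

\bibitem{Le1} P. Le, On classical solutions to the Hartree equation, {\it J. Math. Anal. Appl.}
{\bf 485} (2020), 123859.

\bibitem{Le2} P. Le, The polyharmonic H\'enon-Lane-Emden conjecture, arXiv:2611.02448 (2026).

\bibitem{McK} H. P. McKean, Application of Brownian motion to the equation of
Kolmogorov-Petrovskii-Piskunov, {\it Comm. Pure Appl. Math.} {\bf 28} (1975), 323--331.

\bibitem{MW} L. Mei and J. Wei, A proof of the fractional Lane-Emden conjecture, arXiv:2610.10188 (2026).

\bibitem{Mi} E. Mitidieri, A Rellich type identity and applications, {\it Comm. Partial Differential
Equations} {\bf 18} (1993), 125--151.

\bibitem{MV} V. Moroz and J. Van Schaftingen, Nonexistence and optimal decay of supersolutions to
Choquard equations in exterior domains, {\it J. Differential Equations} {\bf 254} (2013), 3089--3145.

\bibitem{OAI} OpenAI, The subcritical H\'enon-Lane-Emden conjecture, preprint (2026),
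{\tt github.com/openai/math}.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and decay estimates in
superlinear problems via Liouville-type theorems. I. Elliptic equations and systems, {\it Duke
Math. J.} {\bf 139} (2007), 555--579.

\bibitem{Pr} C. J. Preston, A generalization of the FKG inequalities, {\it Comm. Math. Phys.} {\bf 36}
(1974), 233--241.

\bibitem{QS} P. Quittner and Ph. Souplet, Symmetry of components for semilinear elliptic systems,
{\it SIAM J. Math. Anal.} {\bf 44} (2012), 2545--2559.

\bibitem{RZ} W. Reichel and H. Zou, Non-existence results for semilinear cooperative elliptic systems
via moving spheres, {\it J. Differential Equations} {\bf 161} (2000), 219--243.

\bibitem{So} Ph. Souplet, The proof of the Lane-Emden conjecture in four space dimensions, {\it Adv.
Math.} {\bf 221} (2009), 1409--1427.

\end{thebibliography}

\end{document}
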